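\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumerate}

\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform Asymptotics]{Uniform Asymptotics for the $k$-Hessian Eigenvalue on the Unit Ball}
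\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $k^\text{th}$ power of the $k$-Hessian eigenvalue of the unit ball in $\R^n$ up to a factor $1+O(n^{-1/2})$, uniformly in $1\leq k\leq n$. The answer changes form when $k$ is of order $\sqrt n$. Above this threshold we give a complete asymptotic expansion, and below it we find an Airy-type correction. We also show that, for every fixed ratio $\frac nk$, the eigenfunctions increase with $k$ and converge in $C^2$. This confirms two conjectures of McCleerey, Pande, and Wanasinghe.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results} For integers $1\leq k\leq n$, write $S_k(u)$ for the $k^\text{th}$ elementary symmetric function of the eigenvalues of $D^2u$. By work of Lions \cite{Lio85} and Wang \cite{W94}, exactly one pair $(u_{k,n},\lambda_{k,n})$, with $u_{k,n}$ $k$-convex and $\lambda_{k,n}>0$, solves the {\bf first eigenvalue problem} on the unit ball:
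\[
S_k(u)=(-\lambda u)^k\ \text{ in } B_1^n,\qquad u=0\ \text{ on }\p B_1^n,\qquad \inf u=-1.
\]
Uniqueness forces $u_{k,n}$ to be radial. Setting:
\[
\alpha:=\frac nk,\qquad C_{k,n}:={n\choose k},\qquad \mu_{k,n}:=C_{k,n}^{-1/k}\lambda_{k,n},
\]
the problem becomes the following ODE for $u=u_{k,n}$ and $\mu=\mu_{k,n}$ \cite[Prop. 2.1]{MPW26}:
\begin{equation}\label{ODE}
\begin{cases}
\left(r^{n-k}(u')^k\right)'=n\mu^k r^{n-1}(-u)^k,\quad u'\geq0\quad\text{on }(0,1),\\
u(0)=-1,\quad u'(0)=0,\quad u(1)=0.
\end{cases}
\end{equation}
As in \cite{MPW26}, we allow $1\leq k\leq n$ to be real, defining $C_{k,n}$ through the Gamma function.

Bounds for $\lambda_{k,n}$ were given by Birindelli and Payne \cite{BP21} and by Le \cite{Le25}. In particular, Le proved that:
\begin{equation}\label{Le bound}
{2n\choose n}\leq \lambda_{n,n}^n\leq \frac{2n+1}{n+1}{2n\choose n},
\end{equation}
so that $\lambda_{n,n}\to4$. The work closest to ours is that of McCleerey, Pande, and Wanasinghe \cite{MPW26}. To describe it, set:
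\[
r_\alpha:=\left(\frac\alpha2\right)^{\frac1{2-\alpha}},\qquad M_\alpha:=\frac{\alpha}{r_\alpha^2}=\frac2{r_\alpha^\alpha},\qquad G(r):=\int_r^1t^{1-\alpha}\,dt,
\]
with $r_2:=e^{-1/2}$, and:
\[
v_\alpha(r):=\begin{cases}-e^{-M_\alpha r^2/2}&\text{ for }0\leq r\leq r_\alpha\\ -2e^{-\alpha/2}G(r)&\text{ for }r_\alpha\leq r\leq1.\end{cases}
\]
Their main theorem \cite[Thrm. 1.1]{MPW26} says that if $n\to\infty$ and $\frac nk$ tends to a finite limit $\alpha$, then:
\begin{equation}\label{MPW limit}
\lambda_{k,n}\longrightarrow \lambda_\infty(\alpha):=\frac{\alpha^\alpha}{(\alpha-1)^{\alpha-1}}\,M_\alpha.
\end{equation}
They also show that $\mu_{k,\alpha k}$ increases with $k$, and that $u_{k,\alpha k}\to v_\alpha$ in $C^{1,\beta}$ provided $\alpha<2e$.

The limit \eqref{MPW limit} gives the constant $\lambda_{k,n}^k$ in the equation only up to a factor $e^{o(k)}$, and it does not cover unbounded ratios. One can do better with a classical tool. Indeed, $\mu_{k,n}^{-k}$ is the best constant in a weighted Hardy inequality with exponent $k+1$, and $\max_r r^\alpha G(r)=M_\alpha^{-1}$, so Muckenhoupt's theorem \cite{Muc72} gives:
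\begin{equation}\label{Muckenhoupt}
\frac{k^k}{(k+1)^{k+1}}\,C_{k,n}M_\alpha^k\ \leq\ \lambda_{k,n}^k\ \leq\ C_{k,n}M_\alpha^k.
\end{equation}
The two sides still differ by a factor of about $ek$.\\

Our first result closes this gap for all $k$ simultaneously. Let $\cA$ be the set of positive functions $F\in W^{1,1}(\R)$ with $F'\leq F$ almost everywhere. For $\theta>0$, define the {\bf transition function}:
\begin{equation}\label{F defn}
\cF(\theta):=\inf_{F\in\cA}\ \frac{\int_\R F\,e^{F'/F}\,d\sigma}{\int_\R F\,e^{-\theta(\sigma-1+e^{-\sigma})}\,d\sigma}.
\end{equation}

\begin{theorem}\label{uniform theorem}
For all $1\leq k\leq n$, we have:
\[
\lambda_{k,n}^k=\frac{k^k}{(k+1)^{k+1}}\,C_{k,n}M_\alpha^k\ \cF\!\left(\frac{2k^2}n\right)\left(1+O\big(n^{-1/2}\big)\right),
\]
where $\alpha=\frac nk$ and the implied constant is absolute.
\end{theorem}

We will see that $1\leq\cF(\theta)\leq1+C\sqrt\theta$, so taking $k^\text{th}$ roots recovers \eqref{MPW limit}. The function $\cF$ increases continuously from $1$ to $\infty$ (Corollary \ref{F cor}). Hence, as $n\to\infty$, the lower bound in \eqref{Muckenhoupt} is asymptotically exact if and only if $k=o(\sqrt n)$.

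On either side of this threshold we can be explicit. Let $a_1\approx-2.338$ be the largest zero of the Airy function $\Ai$, and set:
\[
\Phi(x):=\frac1{\sqrt{2\pi}}\int_x^\infty e^{-t^2/2}\,dt,\qquad \gamma:=-\int_\R\Phi\log\Phi\,dx\approx0.903.
\]

\begin{theorem}\label{expansion theorem}
Let $1\leq k\leq n$ and $\alpha=\frac nk$.
\begin{enumerate}[(a)]
\item There are polynomials $p_1,p_2,\ldots$, with $p_1\equiv\gamma/\sqrt2$, such that for every $N\geq0$ and all $k\geq\sqrt n$:
\[
\lambda_{k,n}^k=\frac{C_{k,n}M_\alpha^k}{\sqrt{\pi n}}\left(1+\sum_{j=1}^Np_j\Big(\frac kn\Big)\Big(\frac{\sqrt n}k\Big)^j+O\bigg(\Big(\frac{\sqrt n}k\Big)^{N+1}\bigg)\right).
\]
The implied constant depends only on $N$.
\item For all $k\leq\sqrt n$, with an absolute implied constant:
\[
\lambda_{k,n}^k=\frac{k^k\,C_{k,n}M_\alpha^k}{(k+1)^{k+1}}\left(1+2\abs{a_1}\frac{k(k+1)^{1/3}}{n^{2/3}}+O\Big(\frac{k^2}n\log\frac{2n}{k^2}\Big)\right).
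\]
\end{enumerate}
\end{theorem}

Three special cases follow from Stirling's formula and $M_\alpha=\alpha+O(\log\alpha)$:

\begin{corollary}\label{special cor}
As $n\to\infty$, we have:
\begin{align*}
\lambda_{n,n}^n&=\frac{4^n}{\sqrt{\pi n}}\left(1+\frac\gamma{\sqrt{2n}}+O\Big(\frac1n\Big)\right),\\
\lambda_{k,n}^k&=\frac{\lambda_\infty(\alpha)^k}{\pi k\sqrt{2(\alpha-1)}}\left(1+\gamma\sqrt{\frac\alpha{2k}}+O_\alpha\Big(\frac1k\Big)\right)\quad\text{for fixed }\alpha>1,\\
\lambda_{k,n}&=\frac{n^2}{(k!)^{\frac1k}(k+1)^{1+\frac1k}}\left(1+2\abs{a_1}\frac{(k+1)^{1/3}}{n^{2/3}}+O_k\Big(\frac{\log n}n\Big)\right)\quad\text{for fixed }k.
\end{align*}
\end{corollary}

The first formula shows that the lower bound in \eqref{Le bound} is asymptotically exact. The third is a precise form of the quadratic growth asked about in \cite[Rmk. 1.4]{Le25}. For $k=1$ it reduces to the classical expansion of the first zero of $J_{n/2-1}$ \cite[Sec. 10.21(vii)]{OLBC10}.\\

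Our last result concerns the eigenfunctions. In \cite[Sec. 7]{MPW26} it is conjectured, on numerical evidence, that the restriction $\alpha<2e$ is unnecessary and that the convergence is monotone. We prove both statements, and upgrade the convergence to $C^2$:

\begin{theorem}\label{eigenfunction theorem}
Fix any $\alpha\geq1$, and write $u_k:=u_{k,\alpha k}$.
\begin{enumerate}[(a)]
\item If $1\leq k<\ell$, then $u_k<u_\ell<v_\alpha$ on $(0,1)$, and $u_k'(1)>u_\ell'(1)>v_\alpha'(1)$.
\item For $k\geq2$, we have on $[0,1]$:
\[
\abs{u_k-v_\alpha}\leq C\,\frac{\log k}k,\qquad \abs{u_k'-v_\alpha'}\leq C_\alpha\frac{\log k}k,\qquad \abs{u_k''-v_\alpha''}\leq\frac{C_\alpha}{\sqrt k}.
\]
Here $C$ is absolute, and the rate $k^{-1/2}$ cannot be improved.
\end{enumerate}
\end{theorem}

In particular, $u_{n,n}'(1)$ decreases strictly from $\frac\pi2$ to $2e^{-1/2}$. As explained in \cite[Sec. 7]{MPW26}, this number is the square of the radius in a question of Collins and Firester \cite[Question 5.1]{CF25}.\\

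The proofs go as follows. In the variable $\sigma=\log(2G(r))$, the eigenvalue becomes a Rayleigh quotient on $\cA$ which depends on the two parameters $\theta=2k^2/n$ and $b=2k/n$. Formally, \eqref{F defn} is the case $b=0$. After a null Lagrangian is subtracted, the two quotients can be compared pointwise, which gives Theorem \ref{uniform theorem}. Theorem \ref{expansion theorem}(a) comes from iterating the associated Riccati equation, and (b) from a test function and a supersolution built out of Airy functions. For Theorem \ref{eigenfunction theorem}, we use $-ru'/u$ as the independent variable. The problem then reduces to a scalar equation whose right-hand side is proportional to $k$.

Several ingredients are borrowed. The function $v_\alpha$ is from \cite{MPW26}, and our $q$ below is the reciprocal of the ratio $w_{k,n}$ studied there. The reduction of radial $k$-Hessian equations to Lotka--Volterra systems is due to S\'anchez and Vergara \cite{SV16}. The Riccati technique is standard for half-linear equations \cite{DR05}. It is also classical that Hardy's inequality tends to the P\'olya--Knopp inequality as the exponent grows, see \cite{PS02} for the weighted case; this is what lies behind \eqref{F defn}, cf. Remark \ref{PK remark}.

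\subsection{Outline}

Section 2 contains the two reformulations of \eqref{ODE} that we need. Theorems \ref{uniform theorem} and \ref{expansion theorem} are proved in Section 3, and the two parts of Theorem \ref{eigenfunction theorem} in Sections 4 and 5. Section 6 treats the complex Hessian operator, and Section 7 lists some open questions.

\section{Background}

\subsection{Definitions and Notation}

Positive constants $c,C$ may change from line to line, and are absolute unless we say otherwise. We write $x_\pm:=\max(\pm x,0)$, and always set:
\[
b:=\frac2\alpha\in(0,2],\qquad \theta:=bk=\frac{2k^2}n,\qquad \kappa:=1+\frac1k.
\]
Note that $\sqrt\theta/k=\sqrt{2/n}$ and $G(r_\alpha)=\frac12$. We will work with the {\bf normalized eigenvalue}:
\[
\cR=\cR_{k,n}:=\frac{(k+1)^{k+1}}{k^k}\left(\frac{\mu_{k,n}}{M_\alpha}\right)^k.
\]

\subsection{The phase plane}

\begin{proposition}\label{phase prop}
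For real $1\leq k\leq n$, problem \eqref{ODE} has a unique solution $(u,\mu)$ with $u\in C^2([0,1])$ and $\mu>0$. On $(0,1)$, define:
\[
z:=-\frac{ru'}u,\qquad q:=\left(\frac{\mu r^2}z\right)^k,\qquad D:=z-\alpha+\alpha q.
\]
Then $0<q<1$, $D>(z-\alpha)_+$, and:
\begin{equation}\label{LV}
rz'=z(2+D),\qquad rq'=-kqD,\qquad u''=(\alpha q+1-\alpha)\frac{u'}r.
\end{equation}
Moreover, $z$ increases from $0$ to $\infty$, and as $r\to0$:
\begin{equation}\label{origin}
z\sim\mu r^2,\qquad q=1-\frac k{n+2}\,z+O_{k,n}(z^2).
\end{equation}
\end{proposition}
\begin{proof}
Consider the Volterra equation:
\[
Y(t)=1-\int_0^t\tau A(\tau)\,d\tau,\qquad A(t):=\left(n\int_0^1\xi^{n-1}Y_+(t\xi)^k\,d\xi\right)^{\frac1k}.
\]
By Minkowski's inequality, $A(t)$ is a $1$-Lipschitz function of $Y\in C([0,t])$. Picard iteration therefore gives a unique solution on $[0,\infty)$, and it is strictly decreasing. Let $t_0\leq\infty$ be its first zero. Integrating \eqref{ODE} shows that $(u,\mu)$ is a solution if and only if $t_0<\infty$, $\mu=t_0^2$, and $u(r)=-Y(t_0r)$.

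On $(0,t_0)$, put $z=t^2A/Y$ and $q=(Y/A)^k\in(0,1)$. These agree with the functions in the statement when $t=t_0r$. Differentiating $t^nA^k=n\int_0^t\tau^{n-1}Y^k\,d\tau$ gives $tA'=\alpha(q-1)A$, and we also have $tY'=-zY$. These two identities yield \eqref{LV}, and show that $Y$ is $C^2$ up to the endpoints. The expansions $Y=1-\frac{t^2}2+O(t^4)$ and $A=1-\frac{nt^2}{2(n+2)}+O(t^4)$ yield \eqref{origin}.

By \eqref{origin}, $D=\frac{2z}{n+2}+O(z^2)$ is positive for small $t$. It stays positive, since:
\begin{equation}\label{D equation}
t\,\frac{dD}{dt}=z(2+D)-nqD
\end{equation}
is positive wherever $D=0$. As $q>0$, we get $D>(z-\alpha)_+$. Then $t\frac{dz}{dt}\geq z(2+(z-\alpha)_+)$, which forces $z$ to blow up at a finite value of $t$. Thus $t_0<\infty$.
\end{proof}

\subsection{The Riccati equation and the Rayleigh quotient}

Write $s=e^\sigma$. For $0\leq\beta\leq2$, define:
\[
\nu_\beta(s):=\beta+(1-\beta)s,\qquad \psi_\beta(s):=\int_1^s\frac{t-1}{t\,\nu_\beta(t)}\,dt\geq0,\qquad W_\beta:=\frac s{\nu_\beta}\,e^{-\theta\psi_\beta}
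\]
wherever $\nu_\beta>0$, and set $W_\beta:=0$ elsewhere. Since $\psi_0=\sigma-1+e^{-\sigma}$, the weight in \eqref{F defn} is $W_0\leq1$. The weight for the ball will be $W:=W_b$. It satisfies:
\begin{equation}\label{log W}
\frac d{d\sigma}\log W=\frac{\theta(1-s)+b}{\nu_b(s)},\qquad \sup W\leq\frac{k+1}{k+1-b},
\end{equation}
the second because the maximum is at $s=1+\frac1k$. (If $k=n=1$, then $W=s^2$ for $s<2$, so $W$ is still bounded.)

For $F\in\cA$, write $P:=F'/F\leq1$, and define:
\[
E_k[F]:=\int_\R F\left(1+\frac Pk\right)_+^{k+1}d\sigma,\qquad E_\infty[F]:=\int_\R Fe^P\,d\sigma.
\]
Since $\int FP=0$, we have $E_k[F]=\int F(1+T_k(P))$ for $1\leq k\leq\infty$, where:
\[
T_k(P):=\left(1+\frac Pk\right)_+^{k+1}-1-\kappa P\geq0,\qquad T_\infty(P):=e^P-1-P\geq0.
\]
Together with $F'\leq F$, this gives:
\begin{equation}\label{sup F}
\sup F\leq\int_\R F\,d\sigma\leq E_k[F].
\end{equation}

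\begin{proposition}\label{Riccati prop}
Set $\Lambda:=k(\mu_{k,n}/M_\alpha)^k$ and $h_k(t):=kt(1-t^{1/k})$. There is a Lipschitz function $H:\R\to[0,1]$ with:
\begin{equation}\label{Riccati}
\frac{dH}{d\sigma}=h_k(H)-\Lambda W,\qquad H(-\infty)=1,\qquad H(+\infty)=0.
\end{equation}
Furthermore:
\begin{equation}\label{Rayleigh}
\cR=\min_{F\in\cA}\frac{E_k[F]}{\int_\R FW\,d\sigma},
\end{equation}
and
\begin{equation}\label{q at r alpha}
\left(\frac{\mu_{k,n}}{M_\alpha}\right)^k\leq q(r_\alpha)<1.
\end{equation}
\end{proposition}
\begin{proof}
Change variables by $s=2G(r)$, so that $r=r_\alpha$ corresponds to $\sigma=0$. Then $(r/r_\alpha)^{2-\alpha}=\nu_b(s)$. The function $m:=(r/r_\alpha)^n$ satisfies $m_s=-km/\nu_b$, so that:
\[
s^km=e^{-\theta\psi_b}\qquad\text{and}\qquad -s^{k+1}m_s=kW.
\]
Regard $y:=-u$ as a function of $s$. If $\alpha<2$, then $s$ only ranges up to $\frac b{b-1}$, and we extend $y$ by $1$ beyond this point. Since $y_s=\frac12r^{\alpha-1}u'$, equation \eqref{ODE} becomes:
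\[
(y_s^k)_s=-\Lambda\,s^{-k-1}Wy^k.
\]
Hence $H:=(sy_s/y)^k$ solves the equation in \eqref{Riccati}. As $y$ is concave, with $y(0)=0$ and $0<y_s(0)<\infty$, we have $0\leq H\leq1$ and $H(-\infty)=1$. Also, $H^{1/k}=r^{\alpha-1}G\,u'/y\leq u'/y$ tends to $0$ as $r\to0$. The last identity gives $qH=(\mu r^\alpha G)^k$, and evaluating this at $r_\alpha$ proves \eqref{q at r alpha}.

By Young's inequality:
\[
h_k(H)+PH\leq\left(\frac{k+P}{k+1}\right)_+^{k+1},
\]
with equality when $P=(k+1)H^{1/k}-k$. Multiplying \eqref{Riccati} by $F\in\cA$ and integrating by parts now gives:
\[
\Lambda\int FW=\int F\left(h_k(H)+PH\right)\leq\left(\frac k{k+1}\right)^{k+1}E_k[F].
\]
Equality holds for $F=y^{k+1}s^{-k}$. This function lies in $\cA$, because it has $-k\leq P\leq1$ and is $O_{k,n}(\min(s,s^{-k}))$. This proves \eqref{Rayleigh}.
\end{proof}

From \eqref{log W}, \eqref{sup F}, \eqref{Rayleigh}, and \eqref{q at r alpha}, we obtain the rough bounds:
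\begin{equation}\label{rough}
\frac{k+1-b}{k+1}\leq\cR\leq e(k+1).
\end{equation}

\subsection{Gaussian and Airy functions}

Let $\vp:=-\Phi'$ be the Gaussian density. The usual tail estimates give, on all of $\R$:
\begin{equation}\label{Mills}
\frac\vp\Phi\leq C(1+\abs x),\qquad \abs{\log\Phi}\leq C(1+\abs x)\frac\vp\Phi.
\end{equation}
We also use the following facts from \cite[Ch. 9]{OLBC10}. The functions $\Ai$ and $\Bi$ solve $f''=xf$, and $\Ai\Bi'-\Ai'\Bi=\frac1\pi$. The function $\Ai$ is positive on $(a_1,\infty)$ and decreasing on $[0,\infty)$. Finally, as $x\to\infty$:
\[
\frac{\Ai'(x)}{\Ai(x)}\sim-\sqrt x,\qquad -\frac{\Ai'(x)}{\Bi'(x)}\sim\frac12e^{-\frac43x^{3/2}}.
\]

\section{Asymptotics for the first eigenvalue}

\subsection{The uniform formula}

Theorem \ref{uniform theorem} says that $\cR=\cF(\theta)(1+O(n^{-1/2}))$. To prove it, we compare the numerators and the denominators of \eqref{Rayleigh} and \eqref{F defn} separately.

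\begin{lemma}\label{T lemma}
For $k\geq1$ and $P\leq1$, we have $\abs{T_k-T_\infty}\leq\frac{10}k\min(T_k,T_\infty)$.
\end{lemma}
\begin{proof}
We have $T_k'=\kappa\left((1+\frac Pk)_+^k-1\right)$ and $T'_\infty=e^P-1$. Both have the sign of $P$. Observe that:
\[
0\leq e^P-\left(1+\frac Pk\right)_+^k\leq\frac{P^2e^P}k\leq\frac2k\abs{e^P-1}.
\]
The middle inequality is trivial for $P<-k$. For $\abs P\leq k$ it follows from $e^{-P}(1+\frac Pk)^k\geq(1-\frac{P^2}{k^2})^k\geq1-\frac{P^2}k$. Hence $\abs{T_k'-T_\infty'}\leq\frac5k\abs{T_\infty'}$.

We also have $\abs{T_\infty'}\leq2\abs{T_k'}$. For $P\leq0$ this follows from the first inequality in the display, and for $0\leq P\leq1$ from $e^P-1\leq2P\leq2T_k'$. Now integrate from $0$ to $P$.
\end{proof}

\begin{lemma}\label{F lemma}
For all $\theta>0$, we have $1\leq\cF(\theta)\leq1+C\sqrt\theta$.
\end{lemma}
\begin{proof}
The lower bound follows from \eqref{sup F} and $W_0\leq1$. For the upper bound, take $F=e^\sigma$ for $\sigma\leq0$ and $F=e^{-\sqrt\theta\sigma}$ for $\sigma\geq0$. Then $E_\infty[F]\leq e+\theta^{-1/2}$. Since $\psi_0\leq\min(\sigma,\frac{\sigma^2}2)$ for $\sigma\geq0$, we have:
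\[
\int FW_0\geq\max\left(\frac1{\sqrt\theta+\theta},\ \frac{e^{-3/2}}{\sqrt\theta}\right).
\]
Use the first bound when $\theta\leq1$, and the second when $\theta\geq1$.
\end{proof}

\begin{lemma}\label{W lemma}
Suppose that $n\geq512$.
\begin{enumerate}[(a)]
\item If $\theta\leq1$, then $\abs{W-W_0}\leq\frac Ck(1-W_0+\theta)$.
\item If $\theta\geq1$, then $W\leq Ce^{-c\sqrt\theta\abs\sigma}$ and $\int_\R\abs{W-W_0}\,d\sigma\leq\frac Ck$.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep $\theta$ fixed and differentiate $W_\beta$ in $\beta\in[0,b]$, recalling that $b=\frac\theta k$. Write $\nu=\nu_\beta$ and $\psi=\psi_\beta$, and work where $\nu>0$. We first record four estimates.

Since $t\leq\nu(t)\leq2$ for $t\leq1$, and $\nu(t)\leq t$ for $t\geq1$, we have:
\begin{equation}\label{psi 1}
\psi\geq\frac12\int_0^{\abs\sigma}(1-e^{-\tau})\,d\tau\geq c\min(\sigma^2,\abs\sigma).
\end{equation}
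For $s\leq\frac12$, the same bounds give:
\begin{equation}\label{psi 2}
\psi\geq\frac14\int_s^{3/4}\frac{dt}{\nu(t)^2}=\frac{\frac34-s}{4\,\nu(s)\,\nu(\frac34)}\geq\frac1{32\,\nu(s)}.
\end{equation}
Next, $\log\frac s\nu=\beta\int_1^s\frac{dt}{t\nu(t)}$. Using $\nu\geq\frac12$ on $[1,\frac32]$, and $1\leq2(t-1)$ for $t\geq\frac32$, we get:
\begin{equation}\label{psi 3}
\frac s\nu\leq Ce^{2\beta\psi}.
\end{equation}
Finally, $\p_\beta\log W_\beta=\frac{s-1}\nu-\theta\int_1^s\frac{(t-1)^2}{t\nu(t)^2}\,dt$. The function $\frac{t-1}{\nu(t)}$ is increasing, so:
\begin{equation}\label{psi 4}
\abs{\p_\beta W_\beta}\leq\frac{s\abs{s-1}}{\nu^2}(1+\theta\psi)e^{-\theta\psi}\leq\frac{2s\abs{s-1}}{\nu^2}\,e^{-\theta\psi/2}.
\end{equation}

{\noindent\bf Case $(a)$:} Here $b=\sqrt{2\theta/n}\leq\frac12$, so $\nu\geq\frac s2$. For $s\geq\frac12$, \eqref{psi 4} gives $\abs{\p_\beta W_\beta}\leq8$. For $s\leq\frac12$, \eqref{psi 2} and \eqref{psi 4} give:
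\[
\abs{\p_\beta W_\beta}\leq\frac2\nu\,e^{-\frac\theta{64\nu}}\leq\frac C\theta\min\left(1,\frac\theta s\right)\leq\frac C\theta(1-W_0),
\]
where the last step uses \eqref{psi 2} with $\beta=0$. Integrating over $[0,b]$ proves (a).\\

{\noindent\bf Case $(b)$:} Here $k\geq\sqrt{n/2}\geq16$, so \eqref{psi 3} gives $\frac s\nu\leq Ce^{\theta\psi/8}$, and thus $W_\beta\leq Ce^{-\theta\psi/2}$. By \eqref{psi 1}, $\theta\psi\geq c(\sqrt\theta\abs\sigma-1)$, and the first claim follows. This bound also shows that $W_\beta(s)$ is continuous in $\beta$, since $\psi\to\infty$ as $\beta$ approaches a value with $\nu_\beta(s)=0$.

We claim that $s\abs{s-1}\nu^{-2}\leq C\abs\sigma e^{\theta\psi/4}$. For $s\geq\frac12$, this holds because the left-hand side is $(\frac s\nu)^2\abs{1-e^{-\sigma}}$. For $s\leq\frac12$, it holds because the left-hand side is at most $\frac1\nu\leq32\psi$. Hence $\abs{\p_\beta W_\beta}\leq C\abs\sigma e^{-c\sqrt\theta\abs\sigma}$. Integrating in $\beta$ and $\sigma$ gives $\int\abs{W-W_0}\leq Cb/\theta=C/k$.
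\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform theorem}]
By \eqref{rough} and $\cF\geq1$, we may assume that $n$ is large. It suffices to show that:
\begin{equation}\label{goal}
\abs{\frac1\cR-\frac1{\cF(\theta)}}\leq\frac Ck\min(1,\sqrt\theta),
\end{equation}
since Lemma \ref{F lemma} then gives $\abs{\cF(\theta)/\cR-1}\leq C\sqrt\theta/k\leq Cn^{-1/2}$.

For $F\in\cA$, write $I:=\int FW$ and $I_0:=\int FW_0$. Then $1/\cR=\sup I/E_k$ and $1/\cF(\theta)=\sup I_0/E_\infty$. By Lemma \ref{T lemma}, both $E_k/E_\infty$ and $E_\infty/E_k$ are at most $1+\frac{10}k$.\\

{\noindent\bf Case $i)$:} $\theta\geq1$

Lemma \ref{W lemma}(b) and \eqref{sup F} give $\abs{I-I_0}\leq\frac CkE_k$. Since $I_0\leq E_\infty$, we get $\abs{I/E_k-I_0/E_\infty}\leq\frac Ck$ for every $F$, and \eqref{goal} follows.\\

{\noindent\bf Case $ii)$:} $\theta\leq1$

Set $X:=E_k-I$ and $X_0:=E_\infty-I_0=\int F(T_\infty+1-W_0)\geq0$. Then:
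\[
\xi:=1-\frac1\cR=\inf_F\frac X{E_k},\qquad \xi_0:=1-\frac1{\cF(\theta)}=\inf_F\frac{X_0}{E_\infty}\in[0,C\sqrt\theta].
\]
Lemmas \ref{T lemma} and \ref{W lemma}(a) give $\abs{X-X_0}\leq\frac Ck\left(X_0+\theta\int F\right)$. Using $\int F\leq E_k$, we deduce:
\[
\xi\leq\left(1+\frac Ck\right)^2\xi_0+\frac{C\theta}k\leq\xi_0+\frac{C\sqrt\theta}k.
\]
If $k$ exceeds a large absolute constant $k_0$, the same estimates give:
\[
\xi\geq\left(1-\frac Ck\right)^2\xi_0-\frac{C\theta}k\geq\xi_0-\frac{C\sqrt\theta}k.
\]
If instead $k\leq k_0$, then $\xi\geq-b=-\frac\theta k$ by \eqref{rough}, while $\xi_0\leq Ck_0\sqrt\theta/k$. So \eqref{goal} holds in all cases.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem \ref{expansion theorem}(a)]
In this proof, constants may depend on $N$. Set:
\[
\e:=\theta^{-1/2}=\frac{\sqrt n}{\sqrt2\,k},\qquad x:=\frac\sigma\e,\qquad w:=\frac W{\sqrt{2\pi}},\qquad L:=\sqrt{\pi n}\left(\frac{\mu_{k,n}}{M_\alpha}\right)^k.
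\]
We regard $\e$ and $b\in(0,2]$ as the independent parameters, so that $\frac1k=b\e^2$. We must expand $L$ in powers of $\e$, with coefficients that are polynomials in $b$. Theorem \ref{uniform theorem} and Lemma \ref{F lemma} show that $L\leq C$, so we may assume that $\e$ is small. Then $n\geq\frac\theta2$ is large. Equation \eqref{Riccati} and its integral over $\R$ read:
\begin{equation}\label{scaled Riccati}
-H_x=Lw-\e h_k(H),\qquad L\int w\,dx=1+\e\int h_k(H)\,dx.
\end{equation}

Let $\cS$ be the space of polynomials in $b$ whose coefficients are continuous functions of $x$, each $O((1+\abs x)^m\vp(x))$ for some $m$. We say that a function $f(x;\e,b)$ is {\bf of class $\cE_N$} if:
\[
f=\sum_{j=0}^{N-1}\e^jf_j+O\big(\e^Ne^{-c\abs x}\big),
\]
uniformly in $x$, $b$, and small $\e$, where the $f_j\in\cS$ do not depend on $\e$.

First, $w$ is of class $\cE_N$ for every $N$. Indeed:
\[
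\log W=-\frac1{\e^2}\int_0^{\e x}\frac{e^\tau-1}{1+(1-b)(e^\tau-1)}\,d\tau-\log\left(1-b+be^{-\e x}\right).
\]
This equals $-\frac{x^2}2$ plus a power series in $\e$ without constant term, whose coefficients are polynomials in $x$ and $b$. We apply Taylor's theorem for $\abs x\leq\e^{-1/4}$, and Lemma \ref{W lemma}(b) for $\abs x\geq\e^{-1/4}$. The leading coefficient of $w$ is $\vp$, and the next is odd in $x$, so $\int w\,dx=1+O(\e^2)$.

We now show by induction that $h_k(H)$ is of class $\cE_N$ for all $N\geq0$. Since $h_k(H)\geq0$, \eqref{scaled Riccati} gives $H\leq L\int_x^\infty w$ and $1-H\leq L\int_{-\infty}^xw$. As $h_k(t)\leq-t\log t\leq\min(\sqrt t,1-t)$ on $[0,1]$, we obtain:
\begin{equation}\label{base case}
h_k(H)=O\big(e^{-c\abs x}\big),
\end{equation}
which is the case $N=0$.

Suppose that $h_k(H)$ is of class $\cE_N$. The second identity in \eqref{scaled Riccati} then gives polynomials $\ti p_j$ with:
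\begin{equation}\label{L expansion}
L=1+\sum_{j=1}^N\ti p_j(b)\,\e^j+O(\e^{N+1}).
\end{equation}
By the first identity, $-H_x-\vp$ is of class $\cE_{N+1}$, with zero leading coefficient. It has integral zero for all $\e$ and $b$. Letting $\e\to0$ with $b$ fixed, we see that each coefficient has integral zero, and hence so does the remainder. For such functions $\int_x^\infty=-\int_{-\infty}^x$, so integration preserves the decay at both ends. Thus there are $H_j\in\cS$ with:
\[
H=\ti H+O\big(\e^{N+1}e^{-c\abs x}\big),\qquad \ti H:=\Phi+\sum_{j=1}^N\e^jH_j.
\]
By \eqref{Mills}, the ratios $H_j/\Phi$ grow at most polynomially. So there is a $\delta>0$ such that, on the region $\abs x\leq\e^{-\delta}$, we have $\frac12\Phi\leq\ti H\leq2\Phi$. This remains true if $\e$ is decreased in the formula for $\ti H$. We work on this region first.

On $(0,2]$ we have $\abs{h_k'(t)}\leq C(1+\abs{\log t})$. The average of $\abs{\log t}$ between $H$ and $\ti H$ is at most $C+\lvert\log\ti H\rvert\leq C(1+x^2)$. Therefore, after decreasing $c$:
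\[
h_k(H)=h_k(\ti H)+O\big(\e^{N+1}e^{-c\abs x}\big).
\]
Next, write:
\[
h_k(\ti H)=-\ti H\log\ti H\int_0^1e^{tb\e^2\log\ti H}\,dt,\qquad \log\ti H=\log\Phi+\log\Big(1+\sum_j\e^j\frac{H_j}\Phi\Big).
\]
By \eqref{Mills}, $\log\ti H$ and each of its $\e$-derivatives is bounded by a polynomial in $\abs x$ times $\vp/\Phi$. Hence each $\e$-derivative of $h_k(\ti H)$ is bounded by a polynomial in $\abs x$ times $\vp$. The Taylor coefficients at $\e=0$ are defined for all $x$ and lie in $\cS$, and the first is $-\Phi\log\Phi$. Taylor's theorem now gives the expansion of $h_k(H)$ with error $O(\e^{N+1}e^{-c\abs x})$ on $\abs x\leq\e^{-\delta}$.

For $\abs x\geq\e^{-\delta}$, both $h_k(H)$ and these coefficients are $O(e^{-c\abs x})$, by \eqref{base case}, and hence $O(\e^{N+1}e^{-c\abs x/2})$. This completes the induction.

So \eqref{L expansion} holds for every $N$. Since $\int w=1+O(\e^2)$ and $\int h_k(H)=\gamma+O(\e)$, \eqref{scaled Riccati} gives $\ti p_1=\gamma$. We finish by setting $p_j(t):=2^{-j/2}\,\ti p_j(2t)$.
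\end{proof}

\subsection{Below the threshold}

\begin{proof}[Proof of Theorem \ref{expansion theorem}(b)]
Since $(2\kappa)^{1/3}\theta^{2/3}=2k(k+1)^{1/3}n^{-2/3}$, we must show that:
\[
\cR=1+\abs{a_1}(2\kappa)^{1/3}\theta^{2/3}+O\left(\theta\log\tfrac4\theta\right)\qquad\text{for }\theta\leq2.
\]
By Theorem \ref{uniform theorem} and Lemma \ref{F lemma}, $\cR$ is bounded in this range, so we may assume that $\theta$ is small. Then $b\leq\theta$ is small too. Set:
\[
\vartheta:=\frac\theta{1-b},\qquad \delta:=\left(\frac\vartheta{2\kappa}\right)^{1/3},\qquad \omega:=2\kappa\abs{a_1}\delta^2=\abs{a_1}(2\kappa)^{1/3}\vartheta^{2/3}.
\]
As $\vartheta=\theta+O(\theta^2)$, it suffices to prove that $\cR=1+\omega+O(\delta^3\log\frac1\delta)$.\\

{\noindent\bf Upper bound.} The function $f(\sigma):=\Ai(a_1+\delta\sigma)$ solves $-2\kappa f''+\vartheta\sigma f=\omega f$, with $f(0)=0$. It is positive for $\sigma>0$, concave on $[0,\abs{a_1}/\delta]$, and decreasing afterwards. Hence $f'/f\leq1/\sigma$ and $f\leq C\delta\sigma$. We can therefore define $F\in\cA$ by:
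\[
F:=f^2\ \text{ for }\sigma\geq2,\qquad F:=f(2)^2e^{\sigma-2}\ \text{ for }\sigma\leq2.
\]
Since $T_k''=\kappa(1+\frac Pk)^{k-1}$ for $P>-k$, and $T_k''=0$ for $P<-k$, we have $T_k(P)\leq\frac\kappa2P^2+CP_+^3$ for $P\leq1$. Also:
\[
\int_2^\infty FP_+^3\leq C\int_2^{\abs{a_1}/\delta}\frac{\delta^2}\sigma\,d\sigma\leq C\delta^2\log\frac1\delta.
\]
By \eqref{log W}, $W\geq e^{-\vartheta\sigma}\geq1-\vartheta\sigma$ for $\sigma\geq0$. It follows that:
\[
E_k[F]\leq\int_0^\infty\left(f^2+2\kappa(f')^2\right)+C\delta^2\log\frac1\delta,\qquad \int FW\geq\int_0^\infty(1-\vartheta\sigma)f^2-C\delta^2.
\]
Now $\int_0^\infty f^2=c/\delta$ and $\int_0^\infty\left(2\kappa(f')^2+\vartheta\sigma f^2\right)=\omega\int_0^\infty f^2$. Since $\omega=O(\delta^2)$, \eqref{Rayleigh} gives $\cR\leq1+\omega+C\delta^3\log\frac1\delta$.\\

{\noindent\bf Lower bound.} Integrating \eqref{log W} gives $W=s^{k+1}\nu_b^{-k-1-\vartheta}$. In the translated variable $\tau:=\sigma-\log\vartheta$, this reads:
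\[
W=(1-b)^{-k-1-\vartheta}\,\vartheta^{-\vartheta}\,e^{-\vartheta\tau}\left(1+\frac{e^{-\tau}}k\right)^{-k-1-\vartheta}.
\]
The last factor is at most $(1+e^{-\tau})^{-1}$, by Bernoulli's inequality. As $\vartheta\leq\frac12$, we get:
\begin{equation}\label{W below V}
W\leq\left(1+C\delta^3\log\tfrac1\delta\right)V,\qquad V:=\begin{cases}\frac12&\text{ for }\tau<0\\ e^{-\vartheta\tau}&\text{ for }\tau\geq0.\end{cases}
\end{equation}

The inverse function of $T_k'$ is $t\mapsto k((1+\frac t\kappa)^{1/k}-1)$. For $\abs t\leq\frac12$, it lies between $\frac t\kappa-t^2$ and $\frac t\kappa$. Integrating it bounds the Legendre transform of $T_k$, and gives:
\[
T_k(P)\geq gP-\frac{g^2}{2\kappa}-g_-^3\qquad\text{for all }P\text{ and all }\abs g\leq\tfrac12.
\]
So if $g(\tau)$ is Lipschitz with $\abs g\leq\frac12$, an integration by parts shows that, for all $F\in\cA$:
\begin{equation}\label{supersolution}
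E_k[F]-\int FV\geq\int FU,\qquad U:=-g'-\frac{g^2}{2\kappa}-g_-^3+1-V.
\end{equation}

To construct $g$, set $X:=(\log\frac1\delta)^{2/3}$ and:
\[
B:=\Ai+\chi\Bi,\qquad \chi:=-\frac{\Ai'(X)}{\Bi'(X)}\in(0,C\delta^{4/3}),
\]
so that $B'(X)=0$. By the Wronskian identity, $B/\Ai$ increases from $-\infty$ on $(a_1,\infty)$. Thus $B$ has exactly one zero $a$ there, with $a=a_1+O(\chi)$. On $(a,X]$ we have $B>0$ and $B'/B\geq\Ai'/\Ai\geq-C\sqrt X$. Moreover, $B$ is concave on $[a,0]$, and it is convex, hence non-increasing, on $[0,X]$. Altogether:
\[
-C\sqrt X\leq\frac{B'(x)}{B(x)}\leq\frac1{x-a}\qquad\text{on }(a,X].
\]
Put $x:=a+\delta(\tau+8)$, and let $\tau_1$ correspond to $x=X$. Define $g:=2\kappa\delta B'(x)/B(x)$ on $[0,\tau_1]$, and extend it continuously by constants. Then $-C\delta\sqrt X\leq g\leq\frac12$.

For $\tau<0$, we have $U\geq\frac14\geq\omega$. For $\tau>\tau_1$, we have $g=0$, so $U\geq1-e^{-\vartheta\tau_1}\geq c\delta^2X\geq\omega$. For $0<\tau<\tau_1$, the Airy equation gives:
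\[
-g'-\frac{g^2}{2\kappa}=-2\kappa\delta^2x=\omega-\vartheta\tau+O(\delta^3),
\]
while $1-V\geq\vartheta\tau-C\delta^4X^2$ and $g_-^3\leq C\delta^3\log\frac1\delta$. Hence $U\geq\omega-C\delta^3\log\frac1\delta>0$ almost everywhere. Since $V\leq1$, \eqref{supersolution} now gives:
\[
E_k[F]\geq\left(1+\omega-C\delta^3\log\tfrac1\delta\right)\int FV.
\]
Combining this with \eqref{W below V} and \eqref{Rayleigh} proves the lower bound.
\end{proof}

\begin{corollary}\label{F cor}
The function $\cF$ is continuous and strictly increasing, and:
\[
\cF(\theta)=\begin{cases}1+2^{1/3}\abs{a_1}\theta^{2/3}+O(\theta\log\frac1\theta)&\text{ as }\theta\to0\\[2pt] \frac e{\sqrt{2\pi}}\left(\sqrt\theta+\gamma+O(\theta^{-1/2})\right)&\text{ as }\theta\to\infty.\end{cases}
\]
\end{corollary}
\begin{proof}
Fix $\theta$, and let $k\to\infty$ with $n=2k^2/\theta$. Then $\cR_{k,n}\to\cF(\theta)$ by Theorem \ref{uniform theorem}, so the expansions follow from Theorem \ref{expansion theorem}. By \eqref{F defn}, $1/\cF$ is a supremum of convex functions of $\theta$, so it is convex. It is positive and tends to $0$ at infinity, so it is continuous and strictly decreasing.
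\end{proof}

\begin{remark}\label{PK remark}
The number $e/\cF(\theta)$ is the best constant $K$ in the weighted P\'olya--Knopp inequality:
\[
\int_0^\infty\exp\left(\frac1s\int_0^s\log f\right)\left(\frac{e^{1-1/s}}s\right)^\theta ds\leq K\int_0^\infty f\,ds,\qquad f>0.
\]
To see this, substitute $F=s\exp(\frac1s\int_0^s\log f)$, for which $Fe^{F'/F}=esf$. The constraint $F'\leq F$ holds when $f$ is non-increasing, which can be arranged by rearrangement.
\end{remark}

\section{Monotonicity}

From now on $\alpha\geq1$ is fixed, and a subscript $k$ refers to the pair $(k,\alpha k)$. We include the case $k=\infty$ by setting:
\[
u_\infty:=v_\alpha,\quad \mu_\infty:=M_\alpha,\quad z_\infty:=-\frac{rv_\alpha'}{v_\alpha},\quad q_\infty:=\left(1-\frac{z_\infty}\alpha\right)_+,\quad D_\infty:=(z_\infty-\alpha)_+.
\]
We have $z_\infty=M_\alpha r^2\leq\alpha$ on $[0,r_\alpha]$, and $z_\infty=r^{2-\alpha}/G\geq\alpha$ on $[r_\alpha,1)$. From this one checks that the first and third equations in \eqref{LV} also hold for $k=\infty$.

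Each $z_k:(0,1)\to(0,\infty)$ is an increasing bijection. We write $\rho_k(z)$ for its inverse, and regard $D_k$ as a function of $z$.

\begin{proposition}\label{D prop}
If $1\leq k<\ell\leq\infty$, then $D_k(z)>D_\ell(z)$ for all $z>0$.
\end{proposition}
\begin{proof}
The case $\ell=\infty$ is contained in Proposition \ref{phase prop}. Otherwise, we must show that $q_k>q_\ell$ as functions of $z$. By \eqref{LV}:
\begin{equation}\label{q equation}
\frac{dq_k}{dz}=-k\,\frac{q_k}z\,\frac{D_k}{2+D_k},\qquad D_k=z-\alpha+\alpha q_k>0.
\end{equation}
Since $\frac k{\alpha k+2}<\frac\ell{\alpha\ell+2}$, \eqref{origin} gives $q_k>q_\ell$ for small $z$. If there were a first point with $q_k=q_\ell$, then $\frac d{dz}(q_k-q_\ell)\leq0$ there. But at such a point \eqref{q equation} gives $\frac{dq_\ell}{dz}=\frac\ell k\frac{dq_k}{dz}<\frac{dq_k}{dz}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigenfunction theorem}(a)]
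Let $1\leq k<\ell\leq\infty$, and set:
\[
\Delta(z):=\frac1{2+D_\ell(z)}-\frac1{2+D_k(z)}>0.
\]
Integrating the first equation in \eqref{LV}, and the definition of $z_k$, gives:
\[
\log\rho_k(z)=-\int_z^\infty\frac{d\zeta}{\zeta(2+D_k)},\qquad \log\big(-u_k(\rho_k(z))\big)=-\int_0^z\frac{d\zeta}{2+D_k}.
\]
In particular, $\log(\rho_k/\rho_\ell)=\int_z^\infty\Delta\,\frac{d\zeta}\zeta$. Now $z\sim\mu_k\rho_k(z)^2$ as $z\to0$, and $-z\,u_k(\rho_k(z))\to u_k'(1)$ as $z\to\infty$. Hence:
\begin{equation}\label{two integrals}
\eta:=\frac12\log\frac{\mu_\ell}{\mu_k}=\int_0^\infty\Delta\,\frac{d\zeta}\zeta,\qquad \log\frac{u_k'(1)}{u_\ell'(1)}=\int_0^\infty\Delta\,d\zeta.
\end{equation}
The second identity gives $u_k'(1)>u_\ell'(1)$. The first gives $\rho_\ell<\rho_k<e^\eta\rho_\ell$, that is:
\begin{equation}\label{z sandwich}
z_\ell(e^{-\eta}r)<z_k(r)<z_\ell(r).
\end{equation}
Since $\log(-u_k(r))=-\int_0^rz_k(t)\,\frac{dt}t$, we conclude that:
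\begin{equation}\label{u sandwich}
u_\ell(e^{-\eta}r)<u_k(r)<u_\ell(r)\qquad\text{for }0<r<1.
\end{equation}
This proves the theorem.
\end{proof}

Note that \eqref{two integrals} also gives the monotonicity of $\mu_k$ from \cite[Thrm. 1.3]{MPW26}, with strict inequality.

\section{Convergence of the Eigenfunctions}

We now take $\ell=\infty$ in the previous section, and assume that $k\geq2$. By \eqref{rough}, $\cR\geq\frac13$, so:
\begin{equation}\label{eta bound}
2\eta=\log\frac{M_\alpha}{\mu_k}\leq\frac{\log(3e(k+1))}k\leq C\,\frac{\log k}k.
\end{equation}

\begin{proposition}\label{q prop}
For all $r\in(0,1)$, we have:
\[
0<\alpha\left(q_k(r)-q_\infty(r)\right)\leq\frac\alpha k+\sqrt{\frac{2\alpha}k}+2\alpha\eta.
\]
\end{proposition}
\begin{proof}
By the definitions:
\[
\alpha\left(q_k(r)-q_\infty(r)\right)=(D_k-D_\infty)(z_k(r))+\big[\min(z_\infty(r),\alpha)-\min(z_k(r),\alpha)\big].
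\]
Since $\min(z_\infty,\alpha)=\alpha\min(r^2/r_\alpha^2,1)$, \eqref{z sandwich} shows that the term in square brackets lies in $[0,2\alpha\eta]$.

It remains to bound the positive function $D_k-D_\infty$. For $z\leq\alpha$ it equals $D_k$. There $nq_k=k(D_k+\alpha-z)\geq kD_k$, so \eqref{D equation} gives:
\[
\frac{dD_k}{dz}=1-\frac{nq_kD_k}{z(2+D_k)}\leq1-\frac{kD_k^2}{\alpha(2+D_k)}.
\]
As $D_k$ starts at $0$, it cannot exceed the positive root of $kD^2=\alpha(2+D)$, which is at most $\frac\alpha k+\sqrt{2\alpha/k}$. For $z\geq\alpha$, we have $D_k-D_\infty=\alpha q_k$. This is decreasing, so the same bound holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eigenfunction theorem}(b)]
On $[0,r_\alpha]$ we have $rv_\alpha'=z_\infty e^{-z_\infty/2}\leq1$. On $[r_\alpha,1]$, the function $rv_\alpha'$ is monotone, with value $2e^{-\alpha/2}$ at $r=1$. Thus $rv'_\alpha\leq2$, and \eqref{u sandwich} gives $0\leq v_\alpha-u_k\leq2\eta$. By \eqref{eta bound}, this is the first estimate.

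Next, the third equation in \eqref{LV} gives:
\[
\frac d{dr}\log\frac{u_k'}{v_\alpha'}=\frac{\alpha(q_k-q_\infty)}r>0.
\]
So $\log(u_k'/v_\alpha')$ lies between its limits at $r=0$ and $r=1$. By \eqref{two integrals}, these are $-2\eta$ and $\int_0^\infty\Delta\,d\zeta$. For $z\geq2\alpha$ we have $D_k\geq1$, so \eqref{q equation} gives $q_k\leq(2\alpha/z)^{k/3}$. Splitting the integral at $4\alpha$, we find:
\[
\int_0^\infty\Delta\,d\zeta\leq4\alpha\eta+\int_{4\alpha}^\infty\frac{\alpha\,2^{-k/3}}{(\zeta-\alpha)^2}\,d\zeta\leq4\alpha\eta+2^{-k/3}.
\]
Since $v_\alpha'/r\leq M_\alpha$, it follows that:
\[
\frac{\abs{u_k'-v_\alpha'}}r\leq C_\alpha\frac{\log k}k,
\]
which contains the second estimate. Using \eqref{LV} once more:
\[
u_k''-v_\alpha''=\alpha(q_k-q_\infty)\frac{v_\alpha'}r+O_\alpha\left(\frac{\log k}k\right),
\]
and Proposition \ref{q prop} gives the third estimate.

Finally, $q_\infty(r_\alpha)=0$, while \eqref{q at r alpha} and Theorem \ref{expansion theorem}(a) give $q_k(r_\alpha)\geq c_\alpha k^{-1/2}$ for large $k$. Hence $u_k''(r_\alpha)-v_\alpha''(r_\alpha)\geq c_\alpha k^{-1/2}$ for large $k$, so the rate is optimal.
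\end{proof}

\section{Complex Case}

Let $\lambda_{k,n}^\C$ be the first eigenvalue of the complex $k$-Hessian operator on the unit ball of $\C^n$. On radial functions, this operator equals $2^{-k}C_{k,n}C_{k,2n}^{-1}$ times the real $k$-Hessian operator on $\R^{2n}$ \cite[Prop. 6.1]{MPW26}. So its eigenfunction is $u_{k,2n}$, and $\lambda_{k,n}^\C=\frac12C_{k,n}^{1/k}\mu_{k,2n}$. Theorems \ref{uniform theorem} and \ref{expansion theorem}(a), with $M_2=2e$, then give:

\begin{corollary}
Uniformly in $1\leq k\leq n$, with $\alpha=\frac nk$, we have:
\[
\left(\lambda_{k,n}^\C\right)^k=\frac{k^k}{(k+1)^{k+1}}\,C_{k,n}\left(\frac{M_{2\alpha}}2\right)^k\cF\!\left(\frac{k^2}n\right)\left(1+O\big(n^{-1/2}\big)\right).
\]
For the complex Monge-Amp\`ere operator:
\[
\left(\lambda_{n,n}^\C\right)^n=\frac{e^n}{\sqrt{2\pi n}}\left(1+\frac\gamma{\sqrt n}+O\Big(\frac1n\Big)\right).
\]
\end{corollary}

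Theorem \ref{eigenfunction theorem} applies as well, with limit $v_{2\alpha}$. The convergence theorem of \cite{MPW26} covered the complex ratios $\alpha<e$.

\section{Further Questions}

We do not know a closed formula for $\cF$, nor whether the error $O(n^{-1/2})$ in Theorem \ref{uniform theorem} is optimal when $k$ is comparable to $\sqrt n$. It would also be interesting to have a complete expansion in Theorem \ref{expansion theorem}(b). Lastly, our arguments rely on radial symmetry, so they do not address Le's question \cite[Rmk. 1.4]{Le25} about the Monge-Amp\`ere eigenvalues of high-dimensional cubes and simplices.

\end{document}
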